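\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Exact Uniform Concentration Bound for Discrete Entropies on Finite Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest probability, over all parameter values, that the average log-likelihood of $n$ independent variables on $K$ letters deviates from the negative entropy by a given amount in a given direction. For deviations between $C\log(nK)/n$ and $c\log K$, we prove that this supremum is exactly a binomial tail. It is attained only when all variables have the same distribution, up to relabeling, with one heavy letter and $K-1$ equal light letters. The lower threshold has the right order. For every $n$, every $K$ and every deviation, we determine the supremum up to absolute constant factors. These results sharpen the uniform concentration inequality of Zhao (2022), which gives the order of the exponent. We note consequences for misspecified log-likelihoods and for source coding.
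\end{abstract}

{\it Keywords:} Concentration inequality; log-likelihood; entropy; binomial tail; extremal distribution; typical set

\section{Main result}

The log-likelihood of a long sample is close to its negative entropy with high probability \cite{cover}. When the parameters are unknown, one needs a bound on the exceptional probability that is valid for all of them. Zhao \cite{zhao22} proved such a bound. The purpose of this paper is to compute the best one. The result is stated here and compared with the literature in Section \ref{sec:related}.

Let $K\ge2$, let $m=K-1$, and let $\mathcal C$ be the set of probability vectors on $K$ letters. Let $\V z_1,\dots,\V z_n$ be independent categorical variables in dummy coding, with $\PP(z_{ik}=1)=p_{ik}$ and $\V p_i\in\mathcal C$. With natural logarithms and $0\log0=0$, put
\[
W_i=-\sum_{k=1}^K z_{ik}\log p_{ik},\qquad H(\V p_i)=\E W_i,\qquad Z_i=W_i-H(\V p_i).
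\]
We treat both tails at once by giving the deviation a sign. For $\epsilon\neq0$, define
\[
T_n(\epsilon)=\sup_{\V p_1,\dots,\V p_n\in\mathcal C}\PP\Big(\frac1{n\epsilon}\sum_{i=1}^nZ_i\ge1\Big).
\]
Positive $\epsilon$ gives the left tail of the log-likelihood and negative $\epsilon$ gives the right tail.

For real $x$ let $r_x=m/(m+e^x)$. For $x\in[0,\infty]$ we call
\[
\V\pi_x=(1-r_x,\ r_x/m,\ \dots,\ r_x/m)
\]
a \emph{spike}. If every $\V p_i$ equals $\V\pi_x$, the number of light letters in the sample is a binomial variable $\Bin(n,r_x)$, and $\sum_iZ_i=x(\Bin(n,r_x)-nr_x)$. Hence $T_n(\epsilon)$ is at least
\[
B_n(\epsilon)=\sup_{0<x<\infty}\PP\Big(\frac{x(\Bin(n,r_x)-nr_x)}{n\epsilon}\ge1\Big).
\]
This is a maximum of finitely many binomial tails. For $\epsilon>0$ it is the maximum over $1\le j\le n$ of $\PP(\Bin(n,r_x)\ge j)$, where $x>0$ solves $x(j-nr_x)=n\epsilon$. For $\epsilon<0$ one uses $\PP(\Bin(n,r_x)\le j)$, $0\le j<n$, and the largest positive solution, when there is one.

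To describe the size of these tails we parametrize $\epsilon$. Let
\[
\beta(\tau)=\frac1\tau-\frac1{e^\tau-1},\qquad\beta(0)=\frac12 .
\]
This is the mean of the density proportional to $e^{-\tau u}$ on $[0,1]$, so it decreases from $1$ to $0$. For $\tau\in\mathbb R$, let $\ell>1$ be the unique positive solution of $r_\ell+1/\ell=\beta(\tau)$, and set
\begin{equation}\label{eq:param}
r=r_\ell,\quad s=r_{\ell-\tau},\quad \epsilon=\ell(s-r),\quad I=d(s\|r),\quad v=s(1-s)\min\{1,\tau^2\},
\end{equation}
where $d(s\|r)=s\log\frac sr+(1-s)\log\frac{1-s}{1-r}$. By Lemma \ref{lem:param} below, $\tau\mapsto\epsilon$ is an increasing bijection from $\mathbb R$ onto $(-\epsilon_K,\infty)$. Here $\epsilon_K=\max_xxr_x$ solves $\epsilon_Ke^{\epsilon_K}=m/e$, so $\epsilon_K>0.27$ and $\epsilon_K\sim\log K$ as $K\to\infty$. We regard $\tau$, $I$ and $v$ as functions of $K$ and $\epsilon$.

\begin{theorem}[Main result]\label{thm:main}
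Let $n\ge1$, $K\ge2$, $\epsilon>-\epsilon_K$ and $\epsilon\ne0$.
\begin{enumerate}[label=(\roman*)]
\item For every $A>0$ there is a constant $C_A$, depending only on $A$, such that
\begin{equation}\label{eq:exact}
T_n(\epsilon)=B_n(\epsilon)\qquad\text{whenever } |\tau|\le A\ \text{ and }\ |\epsilon|\ge C_A\frac{\log(nK)}n .
\end{equation}
In this range, every maximizer has $\V p_1,\dots,\V p_n$ equal to one common spike, up to permutations of the letters.
\item There are absolute constants $c,C>0$ such that, with no further restriction,
\begin{equation}\label{eq:order}
\frac{c\,e^{-nI}}{\sqrt{1+nv}}\le B_n(\epsilon)\le T_n(\epsilon)\le\min\Big\{1,\frac{C}{\sqrt{1+nv}}\Big\}e^{-nI}.
\end{equation}
\item If $n>K\ge5$ and $0<\epsilon<\frac1{4n}\log\frac{K-1}3$, then $T_n(\epsilon)>B_n(\epsilon)$.
\end{enumerate}
\end{theorem}

The omitted values are degenerate: $T_n=B_n=(1+\epsilon_K)^{-n}$ at $\epsilon=-\epsilon_K$, and both vanish for $\epsilon<-\epsilon_K$ (see Section \ref{sec:single}).

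Three comments are in order. Firstly, \eqref{eq:exact} is an identity at finite $n$, and it is uniform in $K$. For any fixed $\alpha<1$, the condition $|\epsilon|\le\alpha\epsilon_K$ implies $|\tau|\le A$ with $A$ depending only on $\alpha$ (Lemma \ref{lem:param}). So for fixed $|\epsilon|\le1/4$ the identity holds for all large $n$ as soon as $\log K=o(n)$. This includes the high-dimensional setting $(\log K)^2=o(n)$. For fixed $K$ it holds at every fixed $\epsilon$ once $n$ is large. Secondly, part (iii) shows that the identity is not true for all deviations. Taking $K=n-1$, we see that the threshold in \eqref{eq:exact} cannot be lowered by more than a constant factor in general. Thirdly, by part (ii) the identity is always true up to an absolute constant factor. The supremum of the two-sided probability lies between $\max\{T_n(\epsilon),T_n(-\epsilon)\}$ and $T_n(\epsilon)+T_n(-\epsilon)$, so it too is determined up to an absolute constant factor.

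\section{Motivation and related work}\label{sec:related}

Our starting point is the following theorem, which improved the dependence on $K$ in \cite{zhao20}.

\begin{theorem}[\cite{zhao22}, Theorem 1]\label{thm:old}
For $K\ge2$ and small enough $\epsilon>0$,
\[
\sup_{\V p_1,\dots,\V p_n\in\mathcal C}\PP\Big(\Big|\frac1n\sum_{i=1}^nZ_i\Big|\ge\epsilon\Big)\le2\exp\Big(-\frac{n\epsilon^2}{4(\max\{\log K,\log5\})^2}\Big).
\]
The left side does not tend to zero if $(\log K)^2/n=\Omega(1)$.
\end{theorem}

Holenstein and Renner \cite{HR} had obtained an exponent of the same order, with a lower bound that matches up to a constant in the exponent. Later, Ren \cite{ren} proved Bernstein and Bennett inequalities with optimal constants for Bernoulli variables, and Zhao \cite{zhaoinf} treated infinite alphabets.

Spikes are known to solve several extremal problems for one variable. Reeb and Wolf \cite{RW} showed that a spike maximizes $\Var(Z_i)$, and that a pair of spikes minimizes the relative entropy for a given entropy difference. Sakai and Iwata \cite{SI} and Skorski \cite{skorski} showed that a spike maximizes $\sum_kp_k^\alpha$ at given entropy, and Skorski applied this to the present tail problem. These results identify the largest moment generating function (MGF) of $Z_i$. The Chernoff bound $T_n\le e^{-nI}$ follows from them by calculus, and we do not claim it as new.

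The Chernoff method cannot give the supremum itself, because it loses an unbounded factor. For one fixed distribution this factor is described by Bahadur and Ranga Rao \cite{BR}; see \cite{YM} for log-likelihoods. For bounded summands, Talagrand \cite{talagrand} restored it in Hoeffding's inequalities, and Bentkus \cite{bentkus} compared tails with binomial tails up to a constant. Our summands are not uniformly bounded, and their laws range over the whole simplex. For \eqref{eq:exact} there is a further difficulty. The tail probability is discontinuous in the parameters exactly at the maximizers, where an atom of the sum sits on the threshold.

We proceed as follows. We write the difference between the MGF of a spike and that of any distribution of equal entropy as the Laplace transform of a nonnegative function, times an explicit polynomial. The loss at one real argument then controls the whole characteristic function. With an anti-concentration inequality this gives \eqref{eq:order}. For \eqref{eq:exact}, we replace the indicator of the tail by a smooth majorant that agrees with it on the lattice of the binomial. This idea is adapted from the Beurling--Selberg majorants, in particular \cite{GV}.

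Section \ref{sec:single} contains the inequalities for one variable, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Sections \ref{sec:mis} and \ref{sec:app} record consequences for misspecified models and for source coding. Two elementary calculations are left to the appendix.

\section{Inequalities for a single variable}\label{sec:single}

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. They may depend on $A$ when $|\tau|\le A$ is assumed, and are otherwise absolute.

We drop the index $i$ and write $M(\zeta,\V p)=\E e^{\zeta Z}$ for complex $\zeta$. Since $-\log K\le Z\le W$, and the letters with $p_k\le e^{-u}/K$ have total mass at most $e^{-u}$,
\begin{equation}\label{eq:tail}
\PP(|Z|>\log K+u)\le e^{-u},\qquad u\ge0 .
\end{equation}
Given $\tau$, put
\[
\theta=\tau/\ell,\qquad s_x=r_{(1-\theta)x},\qquad\Lambda(x)=\log M(\theta,\V\pi_x)=\log(1-r_x+r_xe^{\theta x})-\theta xr_x .
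\]
Tilting $\V\pi_x$ by $e^{\theta Z}$ changes the mass of the light letters from $r_x$ to $s_x$. We have $s_\ell=s$ and $I=\theta\epsilon-\Lambda(\ell)$. For $\tau\ne0$, the identity
\begin{equation}\label{eq:sx}
s_x-r_x=\frac{r_x(1-r_x)(e^{\theta x}-1)}{1-r_x+r_xe^{\theta x}}
\end{equation}
gives
\begin{equation}\label{eq:deriv}
\Lambda'(x)=\theta xr_x(1-r_x)-(1-\theta)(s_x-r_x)=\theta x(s_x-r_x)F(x),
\end{equation}
where $F(x)=r_x+1/x-\beta(\theta x)$. As $F(\ell)=0$,
\begin{equation}\label{eq:stat}
(1-\theta)(s-r)=\tau r(1-r).
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:param}
\begin{enumerate}[label=(\alph*)]
\item The maps $\tau\mapsto\theta$ and $\tau\mapsto\epsilon$ are increasing bijections from $\mathbb R$ onto $(-\infty,1)$ and $(-\epsilon_K,\infty)$, both vanish at $0$, and $dI/d\epsilon=\theta$. For $\tau\neq0$, $\Lambda$ increases on $[0,\ell]$ and decreases on $[\ell,\infty]$.
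\item If $0<|\tau|\le A$, then $r,s\in[c,1-c]$, $\ell\asymp\log K$, $1-\theta\asymp1$, $|\epsilon|\asymp|\tau|\ell$ and $I\asymp v\asymp\tau^2$. There is a constant $0<c_0\le\frac12\min\{1,1-\theta\}$, depending only on $A$, such that $-\Lambda''\asymp\tau^2$ on $J=[\ell-c_0,\ell+c_0]$.
\item If $\tau<0$, then $r\ge c$, $1-r\ge c/(1+|\tau|)$ and $s\le C(1+|\tau|)e^\tau$. As $\tau\to+\infty$, uniformly in $K$, we have $r\le1/\tau$ and $s\ge\frac12-o(1)$; if also $1-s>\tau^{-3}$, then $\ell=\tau+o(1)$ and $m\le2\tau^3$.
\item For each $\alpha<1$, the condition $|\epsilon|\le\alpha\epsilon_K$ bounds $|\tau|$ uniformly in $K$.
\end{enumerate}
\end{lemma}

The entropy $H(\V\pi_x)$ decreases strictly from $\log K$ to $0$. Let $x(\V p)\in[0,\infty]$ be the solution of $H(\V\pi_x)=H(\V p)$. The proof of the following identity uses the classical interpolation argument for moment problems \cite{KS}.

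\begin{theorem}[Comparison with a spike]\label{thm:compare}
Let $x=x(\V p)\in(0,\infty)$, $a=-xr_x$ and $b=x(1-r_x)$. Then $Z\ge a$. There is a function $\rho\ge0$, vanishing on $(-\infty,a]$ and with $e^w\rho(w)$ nonincreasing on $[b,\infty)$, such that
\begin{equation}\label{eq:rep}
M(\zeta,\V\pi_x)-M(\zeta,\V p)=\zeta^2(1-\zeta)\int e^{\zeta w}\rho(w)\,dw,\qquad\re\zeta<1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $Z^*\in\{a,b\}$ be the variable $Z$ under $\V\pi_x$. Among vectors with a given largest entry, the spike has the largest entropy (Fano's inequality). Hence $\max_kp_k\le1-r_x$, which means $Z\ge a$. Also $\E Z=\E Z^*=0$, and $\E e^Z\le Ke^{-H(\V p)}=\E e^{Z^*}$.

Let $k(y)=e^y$ for $y\le0$ and $k(y)=1+y$ for $y>0$. Define $\rho(w)=\E k(Z^*-w)-\E k(Z-w)$. For $w\le a$ this is zero. For $w\ge b$,
\[
e^w\rho(w)=\E e^{Z^*}-\E[e^wk(Z-w)].
\]
This is nonnegative and nonincreasing, because $e^{-y}k(y)$ is at most $1$ and nonincreasing.

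Now let $a<w<b$ and $f(u)=k(u-w)$. Choose $\gamma$ so that
\[
h(u)=f(b)+f'(b)(u-b)+\gamma\big(e^u-e^b-e^b(u-b)\big)
\]
satisfies $h(a)=f(a)$. Then $\int_a^b(u-a)(h-f)''\,du=0$ and $(h-f)''=e^u(\gamma-e^{-w}\one_{u<w})$. This forces $0<\gamma<e^{-w}$. So $h-f$ is convex on $[w,\infty)$ with a double zero at $b$, and is nonnegative there. It is concave on $[a,w]$ and nonnegative at both ends. Thus $h\ge f$ on $[a,\infty)$, and
\[
\E f(Z)\le\E h(Z)\le\E h(Z^*)=\E f(Z^*).
\]
This proves $\rho\ge0$. For $0<\re\zeta<1$ we have $\int k(u-w)e^{\zeta w}dw=e^{\zeta u}/(\zeta^2(1-\zeta))$, which gives \eqref{eq:rep}. Both sides are analytic on $\re\zeta<1$.
\end{proof}

If $x(\V p)$ is $0$ or $\infty$, then $\V p$ is a permuted spike and $Z=0$. In all cases, therefore,
\begin{equation}\label{eq:deficit}
\Delta(\V p):=\Lambda(\ell)-\log M(\theta,\V p)\ \ge\ \Lambda(\ell)-\Lambda(x(\V p))\ \ge\ 0 .
\end{equation}
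We also get $Z\ge-\epsilon_K$. Equality needs equality in Fano's inequality, so it occurs only at the heavy letter of the spike that maximizes $xr_x$. That letter has mass $1/(1+\epsilon_K)$. This settles the degenerate values of $\epsilon$.

From now on $\tau\neq0$. Let $\tilde\E$ denote expectation after tilting each variable by $e^{\theta Z}$. With $V=\theta Z$ and an independent copy $V'$, set
\[
\mathscr D(\V p)=\tilde\E\min\{1,(V-V')^2\}.
\]
The next lemma says that a distribution with a nearly maximal MGF remains spread out after tilting.

\begin{lemma}\label{lem:spread}
There is an absolute constant $c>0$ such that $\Delta(\V p)+\mathscr D(\V p)\ge cv$ for all $\V p\in\mathcal C$.
\end{lemma}

\begin{proof}
Write $x=x(\V p)$ and $M=M(\theta,\V p)$. We may assume $\Delta=\Delta(\V p)\le1$.

\emph{The case $\tau>0$.} We first show $V\ge-4$. Let $u(y)=\theta yr_y$, so that $V\ge-u(x)$. We have $u(\ell)\le\tau\beta(\tau)\le1$, and $u$ decreases on $[\ell,\infty)$ because $y(1-r_y)>1$ there. If $u(x)>1$, there is thus $x'\in(x,\ell]$ with $u(x')=1$. Since $(e^t-1)/t$ is increasing,
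\[
\Lambda(x)=\log\Big(1+u(x)\frac{e^{\theta x}-1}{\theta x}\Big)-u(x)\le\Lambda(x')+1+\log u(x)-u(x).
\]
By \eqref{eq:deficit}, $u(x)-1-\log u(x)\le1$, and so $u(x)\le4$.

As $\E V=0$, a median $\mu$ of $V$ lies in $[-4,4]$. For $t\ge-8$ we have $e^t-1-t\le C(e^{t/2}-1)^2$. Using $e^\mu(1-\mu)\le1$, we obtain
\[
M-1\le e^\mu\,\E[e^{V-\mu}-1-(V-\mu)]\le C\,\E(e^{V/2}-e^{\mu/2})^2\le C\Var(e^{V/2}).
\]
The last step holds because a median is within one standard deviation of the mean. On the other hand,
\[
M^2\mathscr D(\V p)=\E\big[e^{V+V'}\min\{1,(V-V')^2\}\big]\ge e^{-4}\,\E(e^{V/2}-e^{V'/2})^2 .
\]
Hence $\mathscr D(\V p)\ge c(M-1)/M^2$. Let $M_*=e^{\Lambda(\ell)}$. Under $\V\pi_\ell$ we have $\E e^{V/2}\ge1$, so
\[
M_*-1\ge\Var(e^{V/2})=r(1-r)e^{-\tau r}(e^{\tau/2}-1)^2 .
\]
Also $s(1-s)M_*^2=r(1-r)e^{\tau-2\tau r}$. These give $(M_*-1)/M_*^2\ge s(1-s)(1-e^{-\tau/2})^2\ge cv$. The claim follows because $e^{-t}-e^{-2t}$ is $1$-Lipschitz on $[0,\infty)$.

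\emph{The case $\tau<0$.} Let $w=1+|\tau|$ and $J'=\{y:|y-\ell|\le1/(2w)\}$. By Lemma \ref{lem:param}(c) and \eqref{eq:sx}, on $J'$ we have
\[
-F'(y)\ge r_y(1-r_y)\ge c/w,\qquad\theta y(s_y-r_y)\ge c\tau^2/w^2 .
\]
By \eqref{eq:deriv}, $\Lambda$ drops by at least $c\tau^2w^{-5}$ from $\ell$ to either end of $J'$. Since $v\le C\tau^2we^{-w}$, we get $\Delta\ge cv$ if $x\notin J'$.

Let $x\in J'$. Since $1-\theta\le w$, we have $s_x(1-s_x)\asymp s(1-s)$. For $\zeta=\theta(1+\ii/w)$,
\[
\frac{|M(\zeta,\V\pi_x)|^2}{M(\theta,\V\pi_x)^2}=1-2s_x(1-s_x)\big(1-\cos(\theta x/w)\big)\le1-cv .
\]
Moreover $|\zeta^2(1-\zeta)|\le3\theta^2(1-\theta)$. So \eqref{eq:rep} gives
\[
|M(\zeta,\V p)-M(\zeta,\V\pi_x)|\le3\big(M(\theta,\V\pi_x)-M\big)\le3\Delta\, M(\theta,\V\pi_x).
\]
Therefore $1-2\mathscr D(\V p)\le\tilde\E\cos((V-V')/w)=|M(\zeta,\V p)|^2/M^2\le1-cv+C\Delta$.
\end{proof}

For bounded $\tau$ we need a finer statement: the distance to the family of spikes is at most linear in the loss.

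\begin{lemma}\label{lem:stable}
Let $|\tau|\le A$. For each $\V p\in\mathcal C$ there are $x\in J$ and $0\le\eta\le C$ such that $\log M(\theta,\V p)=\Lambda(x)-\tau^2\eta$ and
\[
|M(\zeta,\V p)-M(\zeta,\V\pi_x)|\le C|\ell\zeta|^2(1+|\zeta|)\,\eta\qquad\text{for }|\re\zeta-\theta|\le c_0/\ell .
\]
If $\eta=0$, then $\V p$ is a permutation of $\V\pi_x$.
\end{lemma}

\begin{proof}
In this strip, $\theta'=\re\zeta$ satisfies $\theta'\le1-c$ and $|\theta'|\le C/\ell$. By \eqref{eq:tail} and $Z\ge-\log K$, every $\V p$ satisfies
\begin{equation}\label{eq:crude}
|M(\zeta,\V p)-1|\le|\zeta|^2\,\E[Z^2\max\{1,e^{\theta'Z}\}]\le C|\ell\zeta|^2 .
\end{equation}
Take $x=x(\V p)$ if this lies in $J$, and $x=\ell$ otherwise. This defines $\eta$, and $0\le\eta\le C$ by \eqref{eq:deficit}, \eqref{eq:crude} and $M(\theta,\V p)\ge1$. If $x(\V p)\notin J$, then $\eta\ge c$ by Lemma \ref{lem:param}, and \eqref{eq:crude} suffices.

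If $x(\V p)\in J$, then \eqref{eq:rep} at $\zeta=\theta$ gives $\int e^{\theta w}\rho\le C\ell^2\eta$. By the monotonicity of $e^w\rho$, the integrals of $e^{\theta'w}\rho$ over $[b+j,b+j+1]$, $j\ge0$, decrease geometrically with ratio at most $e^{-c}$. Since $|w|\le3\ell$ on $[a,b+1]$,
\[
\int e^{\theta'w}\rho\le C\int_a^{b+1}e^{\theta'w}\rho\le C\int e^{\theta w}\rho .
\]
Now apply \eqref{eq:rep} at $\zeta$. If $\eta=0$, then $\V p$ and $\V\pi_x$ have the same entropy and the same MGF. So they give $W$ the same law, and this law determines the vector up to order.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first prove the two bounds in part (ii), then part (iii), and finally the identity, which uses both bounds. For given parameters, write $P=\PP(\sum_iZ_i/(n\epsilon)\ge1)$ and $\Delta=\sum_i\Delta(\V p_i)$.

\begin{theorem}[Upper bound]\label{thm:upper}
For all parameter values, $P\le e^{-nI}$ and $P\le Ce^{-nI-\Delta/2}(1+nv)^{-1/2}$.
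\end{theorem}

\begin{proof}
With $S=\theta(\sum_iZ_i-n\epsilon)$, a change of measure gives
\[
P=e^{-nI-\Delta}\,\tilde\E[e^{-S}\one_{S\ge0}].
\]
The expectation is at most $1$. We use Esseen's inequality \cite{esseen}: for independent $V_i$ with independent copies $V_i'$, the sum $\sum_iV_i$ lies in any given unit interval with probability at most $C(\sum_i\E\min\{1,(V_i-V_i')^2\})^{-1/2}$. Summing over the intervals $[k,k+1]$ with weights $e^{-k}$, we bound the expectation by $C(1+\sum_i\mathscr D(\V p_i))^{-1/2}$. By Lemma \ref{lem:spread}, $1+nv\le Ce^{\Delta}(1+\sum_i\mathscr D(\V p_i))$.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
We have $B_n(\epsilon)\ge ce^{-nI}(1+nv)^{-1/2}$.
\end{theorem}

\begin{proof}
For $s'=j/n$ with $0\le j\le n$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\PP(\Bin(n,q)=j)\ge c\,(1+ns'(1-s'))^{-1/2}e^{-nd(s'\|q)} .
\end{equation}
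We also have
\begin{equation}\label{eq:three}
d(s'\|r)=I+\tau(s'-s)+d(s'\|s),\qquad d(s'\|s)\le\frac{(s'-s)^2}{s(1-s)} .
\end{equation}
Let $A_0$ be a large absolute constant. Suppose $|\tau|\le A_0$, and let $L=\min\{1/|\tau|,\sqrt n\}$. At least $cL$ integers $j\in[0,n]$ satisfy $0\le\sgn(\tau)(j-ns)\le1+L$. Under $\V\pi_\ell$ each belongs to the tail event and has probability at least $cn^{-1/2}e^{-nI}$. Since $v\asymp\tau^2$, the bound follows.

Suppose $|\tau|>A_0$. One atom now dominates, and we move the spike so that it is close to the threshold. Round $ns$ to an integer $j=ns'$, upward if $\tau>0$ and downward if $\tau<0$. Let $\eta=|s'-s|\le1/n$. Then $\eta\le1-s$ in the first case and $\eta\le s$ in the second. By Lemma \ref{lem:param}(c),
\[
|s-r|\ge c,\qquad d(s'\|s)\le C\eta,\qquad ns'(1-s')\le1+nv .
\]
Define
\[
f_1(x)=\theta\,[x(s'-r_x)-\epsilon],\qquad f_2(x)=d(s'\|r_x)-d(s'\|s)-I .
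\]
Under $\V\pi_x$, the value $j$ belongs to the tail event exactly when $f_1(x)\ge0$. By \eqref{eq:stirling}, it suffices to find $x>0$ with $f_1(x)\ge0$ and $f_2(x)\le C\eta$. We have $f_1(\ell)=f_2(\ell)=|\tau|\eta$, $f_2'(x)=s'-r_x$, and
\[
G(x):=f_1'(x)-f_2'(x)=\theta xr_x(1-r_x)-(1-\theta)(s'-r_x).
\]
Move $x$ from $\ell$ in the direction $-\sgn\tau$, and stop at the first zero of $f_1$ or $f_2$. It is enough to show that $f_2-f_1\le C\eta$ there.

Let $\eta\le|\tau|^{-3}$. Along the way $f_2$ decreases at rate at least $c$, so we stop within distance $C|\tau|\eta$. By \eqref{eq:stat}, $|G(\ell)|\le C|\tau|\eta$. Also $|G'|\le C|\tau|$ on this interval. Hence $|f_2-f_1|\le C|\tau|^3\eta^2\le C\eta$.

Let $\eta>|\tau|^{-3}$. By Lemma \ref{lem:param}(c), $\tau>0$, $\ell=\tau+o(1)$, $m\le2\tau^3$ and $\epsilon\ge\tau/3$. Since $f_1(\epsilon)<0$, we stop in $[\epsilon,\ell]$. On that interval $r_x\le me^{-\tau/3}<s'$, so $G\le\ell me^{-\tau/3}$. Thus $f_2-f_1=\int_x^\ell G\le\ell^2me^{-\tau/3}\le\tau^{-3}<\eta$.
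\end{proof}

This proves part (ii). The next theorem is part (iii).

\begin{theorem}[Failure for very small deviations]
If $n>K\ge5$ and $0<n\epsilon<\frac14\log(m/3)$, then $B_n(\epsilon)\le\frac34<T_n(\epsilon)$.
\end{theorem}

\begin{proof}
Greenberg and Mohri \cite{GM} proved that $\PP(\Bin(n,q)\ge nq)>\frac14$ for $q>1/n$. Apply this to the number of heavy letters, with $q=1-r_x\ge1/K$. It gives $B_n(\epsilon)\le\frac34$. Next choose $x$ with $x(1-r_x)=n\epsilon$. Then $x<\log(m/3)$, so $r_x>\frac34$. If $\V p_1=\V\pi_x$ and the other $\V p_i$ are uniform, then $P=r_x$.
\end{proof}

We turn to the identity. Consider any sequence of instances $(n,K,\epsilon,\V p_1,\dots,\V p_n)$ such that
\begin{equation}\label{eq:seq}
|\tau|\le A,\qquad\frac{n|\epsilon|}{\log(nK)}\to\infty,\qquad P\ge B_n(\epsilon).
\end{equation}
All $o(\cdot)$ and $O(\cdot)$ terms refer to this sequence, and we discard finitely many of its members when needed. By Lemma \ref{lem:param}(b), $n|\tau|\to\infty$, and so $n\to\infty$.

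\begin{lemma}\label{lem:local}
Under \eqref{eq:seq}, $\Delta=O(1)$ and $\Delta=o(n\tau^2)$.
\end{lemma}

\begin{proof}
The first claim follows from Theorems \ref{thm:upper} and \ref{thm:lower}. It implies the second when $n\tau^2\to\infty$. Passing to subsequences, we may assume $n\tau^2=O(1)$. Then $\tau\to0$ and $P\ge B_n(\epsilon)\ge c$.

Let $\sigma^2=\sum_i\Var(Z_i)$ and $\sigma_*^2=n\ell^2r(1-r)$. Put $u=n|\epsilon|/\sigma$ and $u_*=n|\epsilon|/\sigma_*\asymp\sqrt n|\tau|$. Chebyshev's inequality gives $u=O(1)$, so $\sigma\to\infty$. Splitting at $|Z_i|=3\log(nK)$ and using \eqref{eq:tail}, we get $\sum_i\E|Z_i|^3\le C\sigma^2\log(nK)$. Let $\mathcal N$ be the standard normal tail function. The Berry--Esseen theorem, applied to $\V\pi_\ell$ and to the $\V p_i$, gives
\[
\mathcal N(u_*)-\frac C{\sqrt n}\le B_n(\epsilon)\le P\le\mathcal N(u)+\frac{C\log(nK)}\sigma .
\]
The two errors are $o(u_*)$ and $o(u)$. Since $u$ and $u_*$ are bounded, $u\le(1+o(1))u_*$, that is, $\sigma^2\ge(1-o(1))\sigma_*^2$. Finally, \eqref{eq:tail} gives $\log M(\theta,\V p)=\frac12\theta^2\Var(Z)+O(|\tau|^3)$ uniformly in $\V p$. Therefore $\Delta=\frac12\theta^2(\sigma_*^2-\sigma^2)+O(n|\tau|^3)\le o(n\tau^2)$.
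\end{proof}

Let $(x_i,\eta_i)$ be the pair that Lemma \ref{lem:stable} assigns to $\V p_i$. Put
\[
\bar x=\frac1n\sum_ix_i,\qquad\delta=\sum_i\big[\eta_i+(x_i-\bar x)^2\big].
\]
Our aim is to show $\delta=0$. We compare the given parameters with $n$ copies of $\V\pi_x$, where $x$ is any point with $h:=n|x-\bar x|=O(1)$. Write $\PP_x$ and $\E_x$ for that model, and set
\[
D=\delta+h,\qquad\kappa=|\theta|x,\qquad S_x=\frac{\sgn\epsilon}{x}\Big(\sum_iZ_i-n\epsilon\Big).
\]
The tail event is $\{S_x\ge0\}$, and under $\PP_x$ the variable $S_x$ lives on a translate of $\mathbb Z$. We have $\Delta(\V p_i)\ge c\tau^2[\eta_i+(x_i-\ell)^2]$, so Lemma \ref{lem:local} gives
\begin{equation}\label{eq:small}
D+n(x-\ell)^2=o(n),\qquad D+n(x-\ell)^2=O(\tau^{-2}).
\end{equation}
In particular $x\in J$ and $\kappa\asymp|\tau|$.

The next lemma is the main step. Its errors are proportional to $D$, with no additive remainder, and this is what allows an exact conclusion.

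\begin{lemma}\label{lem:perturb}
Let $g$ be smooth, zero on $(-\infty,-1]$ and constant on $[1,\infty)$. It may vary along the sequence, provided each derivative stays bounded. Let $\gamma(\xi)=\int g'(u)e^{-\xi u}du$ and $U=e^{-nI}/\sqrt n$.
\begin{enumerate}[label=(\alph*)]
\item $|\E g(S_x)-\E_xg(S_x)|\le CUD$.
\item If $\gamma(\kappa)\ge1$ and $\gamma(\kappa+2\pi\ii k)=0$ for all integers $k\ne0$, then
\[
\E g(S_x)-\E_xg(S_x)\le U|\tau|\,\big(-c\delta+o(1)h\big).
\]
\item Each point $u\in[-1,1]$ of the lattice of $S_x$ under $\PP_x$ has $\PP_x(S_x=u)\ge cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: preliminary estimates.} Let $t=n|\epsilon|/x$ and $M_i(\xi)=M(\xi\sgn(\epsilon)/x,\V p_i)$. Define $M_0$ in the same way from $\V\pi_x$. By Fourier inversion of $e^{-\kappa u}g(u)$,
\begin{equation}\label{eq:inv}
\E g(S_x)-\E_xg(S_x)=\frac1{2\pi}\int\frac{\gamma(\xi)}\xi\,e^{-\xi t}\Big[\prod_{i=1}^nM_i(\xi)-M_0(\xi)^n\Big]dy,\qquad\xi=\kappa+\ii y .
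\end{equation}
By \eqref{eq:small}, $N:=e^{-\kappa t}M_0(\kappa)^n=e^{-nI-n(\Lambda(\ell)-\Lambda(x))}\asymp e^{-nI}$.

Let $d_i(\xi)=(M_i(\xi)-M_0(\xi))/\xi^2$, an entire function. In the strip $|\re\xi-\kappa|\le c_0/2$ we have
\begin{equation}\label{eq:di}
d_i(\xi)=(x_i-x)L(\xi)+O\big((1+|\xi|)^2[\eta_i+(x_i-x)^2]\big),
\end{equation}
where $L(\xi)=O(1+|\xi|)$ does not depend on $i$. Indeed, Lemma \ref{lem:stable} lets us replace $\V p_i$ by $\V\pi_{x_i}$. For a centered variable $X$,
\[
(\E e^{\xi X}-1)/\xi^2=\E\Big[X^2\int_0^1(1-u)e^{u\xi X}du\Big].
\]
For $X=\pm Z/x$ under $\V\pi_{x_i}$, the two values and their probabilities have bounded derivatives in $x_i\in J$. Taylor's formula in $x_i$ then gives \eqref{eq:di}. Note that $|\sum_i(x_i-x)|=h$ and $\sum_i[\eta_i+(x_i-x)^2]\le CD$.

Let $\phi_i(y)=M_i(\kappa+\ii y)/M_i(\kappa)$ be the tilted characteristic functions, and let
\[
\psi_i=\phi_i-\phi_0=\frac{\xi^2d_i(\xi)-\kappa^2d_i(\kappa)\phi_0}{M_0(\kappa)+\kappa^2d_i(\kappa)} .
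\]
The denominator is $M_i(\kappa)\in[1,C]$. Let $\|\cdot\|_k$ be the $C^2$ norm on $\Omega_k=[2\pi k-\pi,2\pi k+\pi]$. By \eqref{eq:di} and Cauchy's estimates,
\begin{equation}\label{eq:psi}
\Big\|\sum_i\psi_i\Big\|_k+\sum_i\|\psi_i\|_k^2\le D_k:=C(1+|k|)^8D .
\end{equation}

Put $\Phi=e^{-\ii yt}\prod_{i\ge1}\phi_i$ and $\Phi_0=e^{-\ii yt}\phi_0^n$. Up to sign and shift, $\phi_0$ is the characteristic function of a Bernoulli variable with mean $s_x\in[c,1-c]$. Fix a small constant $u_1>0$ and write $y=2\pi k+u$ on $\Omega_k$. Then $1-|\phi_0|^2=2s_x(1-s_x)(1-\cos u)$, and
\begin{equation}\label{eq:ref}
\Phi_0'/\Phi_0=\ii\mu-ns_x(1-s_x)u+O(nu^2)\qquad\text{for }|u|\le u_1 .
\end{equation}
Here $\mu$ is the tilted mean of $S_x$ under $\PP_x$, so
\[
|\mu|=\frac nx\,|x(s_x-r_x)-\ell(s-r)|\le Cn|\tau||x-\ell| .
\]
By \eqref{eq:small} and $n|\tau|\to\infty$,
\begin{equation}\label{eq:nu}
\nu:=1+|\mu|+|\tau|D\quad\text{satisfies}\quad\nu=O(\sqrt n),\quad\nu=o(n|\tau|).
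\end{equation}
Part (c) follows: $\PP_x(S_x=u)=Ne^{-\kappa u}\PP(\Bin(n,s_x)=j)$ for an integer $j$ with $|j-ns_x|\le\nu$, and \eqref{eq:stirling} applies.

\emph{Step 2: the range $|y|\le u_1$.} By \eqref{eq:crude} and Cauchy's estimates, if $u_1$ is small then $|M_i(\xi)-M_i(\kappa)|\le\frac14$ for all $i\ge0$ on the disc $|\xi-\kappa|\le2u_1$. On this disc define
\[
R(\xi)=\sum_i\log\big(1+\xi^2d_i(\xi)/M_0(\xi)\big)=\xi^2Q(\xi).
\]
By \eqref{eq:di}, $Q$ is analytic and $|Q|\le CD$. Its first three derivatives are $O(D)$ on the disc of half the radius. By Lemma \ref{lem:param}(b), $\Lambda'(\ell)=0$ and \eqref{eq:small},
\begin{equation}\label{eq:R}
R(\kappa)=\sum_i[\Lambda(x_i)-\tau^2\eta_i]-n\Lambda(x)\le-c\tau^2\delta+n[\Lambda(\bar x)-\Lambda(x)]=\tau^2\big(-c\delta+o(1)h\big).
\end{equation}
Also $|R(\kappa)|\le C\tau^2D=O(1)$.

Write $e^R-1=\int_0^1Re^{\alpha R}d\alpha$. The part $|y|\le u_1$ of \eqref{eq:inv} becomes
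\[
\frac N{2\pi}\int_0^1e^{\alpha R(\kappa)}\int_{-u_1}^{u_1}\xi\gamma(\xi)Q(\xi)\Psi_\alpha(y)\,dy\,d\alpha,\qquad\Psi_\alpha=\Phi_0\,e^{\alpha(R(\xi)-R(\kappa))}.
\]
By \eqref{eq:ref}, $\Psi_\alpha'/\Psi_\alpha=\ii\mu_\alpha-\sigma_\alpha^2y+O(ny^2)$, with real coefficients
\[
\mu_\alpha=\mu+\alpha R'(\kappa)=O(\nu),\qquad\sigma_\alpha^2=ns_x(1-s_x)+\alpha R''(\kappa)\asymp n .
\]
So $|\Psi_\alpha(y)|\le e^{-cny^2}$ if $u_1$ is small. The integral of $\Psi_\alpha$ over $[-u_1,u_1]$ is real by symmetry. After rescaling $y$ by $\sqrt n$, dominated convergence shows that it equals
\[
\sqrt{2\pi}\,\sigma_\alpha^{-1}e^{-\mu_\alpha^2/(2\sigma_\alpha^2)}+o(n^{-1/2})\asymp n^{-1/2},
\]
uniformly in $\alpha$. We apply Lemma \ref{lem:laplace} of the appendix with $f=\xi\gamma Q$. The part $|y|\le u_1$ of \eqref{eq:inv} is therefore
\begin{equation}\label{eq:center}
U\big[\omega\,\kappa\,\gamma(\kappa)Q(\kappa)+O(D\nu/n)\big],\qquad\text{where }\omega\asymp1 .
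\end{equation}

\emph{Step 3: the range $|y|>u_1$.} Now let $f(y)=\gamma(\xi)/\xi$. This part of \eqref{eq:inv} is
\begin{equation}\label{eq:rest}
\frac N{2\pi}\int_{|y|>u_1}f\,\big[e^{R(\kappa)}(\Phi-\Phi_0)+(e^{R(\kappa)}-1)\Phi_0\big]\,dy .
\end{equation}
Let $\Omega_k'=\Omega_k\cap\{|y|>u_1\}$, and let $A_k$ be the $C^2$ norm of $f$ on $\Omega_k'$. Since $g'$ is smooth with compact support, $A_k$ decays faster than any power of $|k|$. Put $f_0=0$, $f_k=|f(2\pi k)|$ for $k\ne0$, and
\[
\Theta_k=f_kn^{-1/2}+A_k\nu n^{-3/2}.
\]
We have $|\Phi_0|\le e^{-cnu^2}$ on $\Omega_k$. So \eqref{eq:ref} and Lemma \ref{lem:laplace} give $|\int_{\Omega_k'}f\Phi_0|\le C\Theta_k$. We claim that
\begin{equation}\label{eq:claim}
\Big|\int_{\Omega_k'}f(\Phi-\Phi_0)\,dy\Big|\le CD_k\Theta_k .
\end{equation}
Let $c_1$ be a small constant, chosen after $u_1$. There are three cases.

Suppose $D_k\le c_1$. Then $\|\psi_i\|_k\le\sqrt{c_1}$ for all $i$. Where $|u|>u_1$, we have $|\phi_0+\alpha\psi_i|\le1-c$ for $0\le\alpha\le1$. Taylor's formula for $\alpha\mapsto\prod_i(\phi_0+\alpha\psi_i)$ gives
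\[
|\Phi-\Phi_0|\le\Big[\Big|\sum_i\psi_i\Big|+\Big(\sum_i|\psi_i|\Big)^2\Big](1-c)^{n-2}\le2nD_k(1-c)^{n-2}.
\]
Where $|u|\le u_1$, we have $\Phi-\Phi_0=\Phi_0\,[\exp(\sum_i\log(1+\psi_i/\phi_0))-1]$. By \eqref{eq:psi} the bracket has $C^2$ norm $O(D_k)$. Lemma \ref{lem:laplace} for $\Phi_0$ now gives \eqref{eq:claim}.

Suppose $c_1<D_k\le c_1n$. It suffices to bound the integral of $f\Phi$. Let $q=\sum_{i\ge1}(1-|\phi_i|^2)\ge0$. The product of the $|\phi_i|$, with at most one factor omitted, is at most $e^{(1-q)/2}$. By \eqref{eq:psi},
\[
\|q-n(1-|\phi_0|^2)\|_k\le CD_k .
\]
So $q\ge cn$ where $|u|>u_1$, and that range is negligible. Where $|u|\le u_1$ we have $q''\ge cn$, and $|q'|\le CD_k$ at $u=0$. Thus $q$ has a minimum at some $u_0$ with $|u_0|\le CD_k/n\le u_1/2$, and $q\ge cn(u-u_0)^2$. With $\chi_i=(\psi_i/\phi_0)'$, we have $\phi_i'-\phi_i\phi_0'/\phi_0=(\phi_i-\psi_i)\chi_i$. Hence
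\[
\Phi'-\frac{\Phi_0'}{\Phi_0}\Phi=\Phi\sum_i\chi_i-e^{-\ii yt}\sum_i\psi_i\chi_i\prod_{j\ne i}\phi_j=O\big(D_ke^{-cn(u-u_0)^2}\big).
\]
By \eqref{eq:ref}, Lemma \ref{lem:laplace} applies to $\Phi$ with $\nu+D_k$ in place of $\nu$. Since $\nu+D_k\le C\nu D_k$, we get \eqref{eq:claim}.

Suppose $D_k>c_1n$. Then $D_k\Theta_k\ge cA_kn^{-1/2}$, so it suffices to show $\int_{\Omega_k}e^{-q/2}\le Cn^{-1/2}$. The function $e^{-q/2}$ is a compound Poisson characteristic function. The triangle $\Upsilon(y)=\max\{0,1-|y|/u_1\}$ has a nonnegative Fourier transform. Therefore, for every $y_1$,
\[
\int\Upsilon(y-y_1)e^{-q(y)/2}dy\le\int\Upsilon(y)e^{-q(y)/2}dy\le Cn^{-1/2}.
\]
The last step uses $q(0)=q'(0)=0$ and $q''\ge cn$ on $[-u_1,u_1]$, which holds because $D_0=o(n)$. A bounded number of translates of $\Upsilon$ have sum at least $1$ on $\Omega_k$. This proves \eqref{eq:claim}.

\emph{Step 4: summation.} Since $e^{R(\kappa)}=O(1)$ and $e^{R(\kappa)}-1=O(D)$, the modulus of \eqref{eq:rest} is at most $CND\sum_k(1+|k|)^8\Theta_k$. This is $O(UD)$, and with \eqref{eq:center} it proves (a). In case (b) every $f_k$ is zero, so \eqref{eq:rest} is $O(UD\nu/n)$. Now \eqref{eq:R}, \eqref{eq:center} and $\nu/n=o(|\tau|)$ give (b).
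\end{proof}

\begin{theorem}[Exact extremizers]\label{thm:exact}
In all but finitely many members of a sequence satisfying \eqref{eq:seq}, the vectors $\V p_1,\dots,\V p_n$ are permutations of one spike.
\end{theorem}

\begin{proof}
We first choose $x$ so that the threshold is a lattice point. Let $j(x)=nr_x+n\epsilon/x$. Under $\PP_x$, we have $S_x=\sgn(\epsilon)(\Bin(n,r_x)-j(x))$. By \eqref{eq:stat}, $j'(\ell)=-nr(1-r)/(1-\theta)$. Also $|j''|\le Cn$ on $J$, so $-j'\asymp n$ near $\ell$. Choose $x$ near $\bar x$ so that $j(x)$ is an integer nearest to $j(\bar x)$. Then $S_x\in\mathbb Z$ under $\PP_x$, and $S_{\bar x}\in u_*+\mathbb Z$ under $\PP_{\bar x}$, where
\[
|u_*|\le\tfrac12,\qquad h=n|x-\bar x|\asymp|u_*| .
\]

Next we build the majorant. Fix a smooth function $\chi$ that equals $1$ on $[-\frac14,\frac14]$, is positive on $(-\frac34,\frac34)$, is zero elsewhere, and satisfies $\chi(u)+\chi(u-1)=1$ on $[0,1]$. Define
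\[
g(u)=(1-\chi(u))\one_{u\ge0}+\chi(u)\,\frac{e^{\kappa u}-e^{-\kappa}}{1-e^{-\kappa}},\qquad\Gamma(u)=g(u)-\one_{u\ge0}.
\]
The function $g$ is smooth, and each of its derivatives is bounded uniformly in $0<\kappa\le C$. The gap $\Gamma$ is nonnegative, vanishes on $\mathbb Z$, and satisfies $\Gamma(u)\ge c|u|$ for $|u|\le0.7$. For $0\le u<1$,
\[
\sum_{k\in\mathbb Z}e^{-\kappa(u+k)}g(u+k)=\frac{e^{-\kappa u}}{1-e^{-\kappa}}+\big(\chi(u)+\chi(u-1)\big)\frac{1-e^{-\kappa u}}{1-e^{-\kappa}}=\frac1{1-e^{-\kappa}} .
\]
The Fourier coefficients of this periodic function are $\gamma(\kappa+2\pi\ii k)/(\kappa+2\pi\ii k)$. So they vanish for $k\ne0$, and $\gamma(\kappa)=\kappa/(1-e^{-\kappa})\ge1$. Moreover $\E_xg(S_x)=\PP_x(S_x\ge0)\le B_n(\epsilon)$. Since $P=\E g(S_x)-\E\Gamma(S_x)$, Lemma \ref{lem:perturb}(b) gives
\[
0\le P-B_n(\epsilon)\le U|\tau|\big(-c\delta+o(1)h\big)-\E\Gamma(S_x).
\]
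Consequently
\begin{equation}\label{eq:two}
\delta\le o(1)h,\qquad\E\Gamma(S_x)\le o(1)Uh .
\end{equation}

Finally we bound the gap from below. Fix a smooth $\varphi$ supported in $[-0.1,0.6]$, with $|\varphi(u)|\le|u|$ everywhere and $\varphi(u)=u$ on $[0,\frac12]$. If $u_*<0$, replace $\varphi(u)$ by $\varphi(-u)$. Then $\varphi(u_*)=|u_*|$, and $\varphi$ vanishes on the rest of $u_*+\mathbb Z$. Since $S_x=(\bar x/x)S_{\bar x}$ and $\bar x/x\to1$, we have $\varphi(S_{\bar x})\le C\Gamma(S_x)$. Apply parts (a) and (c) of Lemma \ref{lem:perturb} with the comparison point $\bar x$, for which $D=\delta$. We obtain
\[
C\,\E\Gamma(S_x)\ge\E\varphi(S_{\bar x})\ge\E_{\bar x}\varphi(S_{\bar x})-CU\delta\ge U(ch-C\delta).
\]
With \eqref{eq:two} this gives $h\le o(1)h$. So eventually $h=0$, and then $\delta=0$. All $x_i$ are equal and all $\eta_i$ are zero, and Lemma \ref{lem:stable} completes the proof.
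\end{proof}

Suppose part (i) of Theorem \ref{thm:main} failed for some $A$ and every value of $C_A$. We would then have a sequence satisfying \eqref{eq:seq} in which no member consists of permutations of one spike. This contradicts Theorem \ref{thm:exact}, so Theorem \ref{thm:main} is proved.

For comparison with Theorem \ref{thm:old}, we record a weaker bound in closed form. Let $V_K=\max_{\V p}\Var(Z)$. By \cite[Theorem 8]{RW}, $V_K<\frac14\log^2(K-1)+1$.

\begin{corollary}
For all $n\ge1$, $K\ge2$ and $\epsilon\ne0$,
\[
T_n(\epsilon)\le\exp\Big(-\frac{n\epsilon^2}{2V_K+4|\epsilon|/3}\Big).
\]
\end{corollary}

\begin{proof}
Let $\epsilon>-\epsilon_K$. By \eqref{eq:stat}, $(1-\theta)|\epsilon|=|\theta|\ell^2r(1-r)\le|\theta|V_K$, so $|\theta|\ge|\epsilon|/(V_K+|\epsilon|)$. Since $dI/d\epsilon=\theta$, Jensen's inequality gives
\[
I\ge\int_0^{|\epsilon|}\frac{u\,du}{V_K+u}\ge\frac{\epsilon^2}{2(V_K+2|\epsilon|/3)} .
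\]
The case $\epsilon=-\epsilon_K$ follows by monotonicity of $T_n$, and $T_n=0$ below it.
\end{proof}

For large $K$ and fixed $\epsilon$, this exponent is about eight times the one in Theorem \ref{thm:old}.

\section{Extension to a misspecified model}\label{sec:mis}

In the grouped model of \cite{zhao22}, the indices are divided into groups. The likelihood of $\V z_i$ is evaluated at $\bar{\V p}_i$, the average of the true parameters over the group of $i$. Let $\bar Z_i=-\sum_kz_{ik}\log\bar p_{ik}-H(\bar{\V p}_i)$. For a fixed grouping, define $\bar T_n(\epsilon)$ as $T_n(\epsilon)$ with $\bar Z_i$ in place of $Z_i$.

\begin{proposition}
For $\epsilon>-\epsilon_K$ and $\epsilon\ne0$, we have $ce^{-nI}(1+nv)^{-1/2}\le\bar T_n(\epsilon)\le e^{-nI}$.
\end{proposition}

\begin{proof}
Identical spikes give $\bar T_n\ge B_n$. For the upper bound we follow \cite{zhao22}. Within a group, the arithmetic mean of the numbers $\E e^{\theta\bar Z_i}$ is $M(\theta,\bar{\V p}_i)\le e^{\Lambda(\ell)}$. Their geometric mean is no larger, and Markov's inequality gives the result.
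\end{proof}

\section{Applications in information theory}\label{sec:app}

Let $\V X^n$ be a word with independent letters, with probability mass function $p$ and total entropy $H$. For $\epsilon>0$, the typical-set code assigns distinct codewords to the words in $\mathcal T_\epsilon=\{\V x^n:p(\V x^n)>e^{-H-n\epsilon}\}$ and declares an error on all others.

\begin{proposition}
This code uses fewer than $e^{H+n\epsilon}$ codewords. Its worst-case probability of error, over all such sources, is of order $e^{-nI}/\sqrt{1+nv}$ with absolute constants. In the range of \eqref{eq:exact} it equals $B_n(\epsilon)$. Conversely, for $u>0$, any set of at most $e^{H-n\epsilon-u}$ words has probability at most $T_n(-\epsilon)+e^{-u}$.
\end{proposition}

\begin{proof}
The size bound holds because $\PP(\V X^n\in\mathcal T_\epsilon)\le1$. An error occurs exactly when $\sum_iZ_i\ge n\epsilon$, so the worst-case error is $T_n(\epsilon)$ and Theorem \ref{thm:main} applies. For the converse, the words with $p(\V x^n)\ge e^{-H+n\epsilon}$ have total probability at most $T_n(-\epsilon)$. The other words of the set contribute at most $e^{-u}$.
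\end{proof}

\section{Conclusion}

We showed that the worst case for concentration of the log-likelihood is a sample of identical spikes. This is exactly true when $|\tau|\le A$ and $|\epsilon|\ge C_A\log(nK)/n$. It is true up to an absolute constant factor for all $n$, $K$ and $\epsilon$, and exact equality can fail for very small deviations.

Some questions remain. We did not compute numerical values for the constants in Theorem \ref{thm:main}. We also did not prove that $C_A$ can be chosen independently of $A$. If it can, the identity extends uniformly to the extreme deviations, those close to $-\epsilon_K$ or of size about $\log K$ and more, where our uniform result is \eqref{eq:order}. Finally, the one-sided suprema determine the two-sided supremum only within a factor of two, and its exact value is open.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:param}]
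Multiplying $r+1/\ell=\beta(\tau)$ by $\tau$ gives
\begin{equation}\label{eq:theta}
1-\theta=\tau r+\frac\tau{e^\tau-1}.
\end{equation}
Thus $\theta<1$, and $|\theta|\le|\tau|$ because $\ell>1$. Let $\ell_K$ solve $r_x+1/x=1$. It is the maximizer of $xr_x$, so $\epsilon_K=\ell_Kr_{\ell_K}=\ell_K-1$. We have $\ell>\ell_K$, and $\ell\to\ell_K$ as $\tau\to-\infty$. We also use the following observation for $x>0$:
\begin{equation}\label{eq:obs}
r_x+1/x\ge2\alpha>0\quad\text{implies}\quad r_x\ge\min\{\alpha,(1+e^{1/\alpha})^{-1}\}.
\end{equation}

(c) For $\tau<0$, \eqref{eq:obs} gives $r\ge c$. Also $1-r\ge1-\beta(\tau)=\beta(|\tau|)\ge c/(1+|\tau|)$, and $s\le e^\tau r/(1-r)$. For $\tau>0$ we have $r\le\beta(\tau)\le1/\tau$. If $1-s>\tau^{-3}$, then $r\le e^{-\tau}/(1-s)\le\tau^3e^{-\tau}$. Hence $1/\ell=1/\tau-O(\tau^3e^{-\tau})$ and $\ell=\tau+o(1)$. Then $s/(1-s)=me^{\tau-\ell}=(1+o(1))m$, which gives $s\ge\frac12-o(1)$ and $m\le2\tau^3$.

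(a) The function $u\beta(u)=1-u/(e^u-1)$ is increasing, so $-u\beta'(u)\le\beta(u)$. At any positive zero $x$ of $F$, this gives
\begin{equation}\label{eq:Fprime}
F'(x)\le-r_x(1-r_x)-\frac1{x^2}+\frac{\beta(\theta x)}x=-r_x\big(1-\beta(\theta x)\big)<0 .
\end{equation}
So $\ell$ is the only zero of $F$. By \eqref{eq:deriv}, $\Lambda$ increases before $\ell$ and decreases after it. It also follows that $\theta$ determines $\ell$, and hence $\tau$. The continuous map $\tau\mapsto\theta$ is thus injective. It tends to $-\infty$ as $\tau\to-\infty$. It tends to $1$ as $\tau\to\infty$, by \eqref{eq:theta} and $r\le me^{-\ell}\le me^{-\tau}$.

Write $\Lambda^*(\theta)=\max_x\log M(\theta,\V\pi_x)$. The function $\log M(\cdot,\V\pi_\ell)$ is strictly convex and has slope $\epsilon$ at $\theta$. Hence $\Lambda^*(\theta')>\Lambda^*(\theta)+\epsilon(\theta'-\theta)$ for all $\theta'<1$ with $\theta'\ne\theta$. So $\epsilon$ is strictly increasing in $\theta$, and $I=\max_{\theta'<1}[\theta'\epsilon-\Lambda^*(\theta')]$ has derivative $\theta$. By (c), $\epsilon\to-\epsilon_K$ as $\tau\to-\infty$, and $\epsilon\to\infty$ as $\tau\to\infty$.

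(b) We have $r\le\beta(-A)<1$, and $r\ge c$ by \eqref{eq:obs}. The log-odds of $s$ and $r$ differ by $\tau$. So $s\in[c,1-c]$, $|s-r|\asymp|\tau|$ and $I\asymp v\asymp\tau^2$. Next, $\ell=\log m+O(1)$ and $\ell>1$ give $\ell\asymp\log K$, and \eqref{eq:stat} gives $1-\theta\asymp1$. By \eqref{eq:deriv}, $\Lambda'=\tau^2\,\Xi F$, where
\[
\Xi(x)=\frac{x^2}{\ell^2}\int_0^1r_{x-u\theta x}(1-r_{x-u\theta x})\,du .
\]
For $|x-\ell|\le\frac12$ we have $\Xi\asymp1$, and $\Xi$, $F$ and their first two derivatives are bounded. Since $F(\ell)=0$, and $-F'(\ell)\asymp1$ by \eqref{eq:Fprime}, we get $-\Lambda''\asymp\tau^2$ on $J$ for small $c_0$.

(d) We show that $|\epsilon|\ge(1-o(1))\epsilon_K$ as $|\tau|\to\infty$, uniformly in $K$. If $\tau\to-\infty$, then $s\to0$ and $r\ge\beta(\tau)-1/\ell_K=r_{\ell_K}-o(1)$. Here $r_{\ell_K}\ge c$ by \eqref{eq:obs}, and $\ell>\ell_K$, so the claim follows. If $\tau\to\infty$ and $1-s\le\tau^{-3}$, then $\epsilon\ge(1-o(1))\ell_K$. In the remaining case, (c) gives $\epsilon\ge\tau/3$, while $\epsilon_K\le\log K=O(\log\tau)$.
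\end{proof}

\begin{lemma}\label{lem:laplace}
Fix $u_1\in(0,1]$. Let $\nu\ge1$, $\sigma^2\ge cn$, $|u_0|\le\min\{C\nu/n,u_1/2\}$ and $\mathcal E(u)=e^{-cn(u-u_0)^2}$. Suppose that $\Psi$ is continuously differentiable on $[-u_1,u_1]$, with
\[
|\Psi|\le C\mathcal E,\qquad|\Psi'+\sigma^2u\Psi|\le C(\nu+nu^2)\mathcal E .
\]
Then $\int|\Psi|=O(n^{-1/2})$, and for every $C^2$ function $f$,
\[
\int f\Psi=f(0)\int\Psi+O\big(\|f\|_{C^2}\,\nu n^{-3/2}\big),
\]
where all integrals are over $[-u_1,u_1]$.
\end{lemma}

\begin{proof}
We have $\int\mathcal E=O(n^{-1/2})$ and $\int u^2\mathcal E=O(n^{-3/2}+u_0^2n^{-1/2})=O(\nu n^{-3/2})$. Integrating the second hypothesis gives
\[
\sigma^2\Big|\int u\Psi\Big|\le|\Psi(u_1)|+|\Psi(-u_1)|+C\nu n^{-1/2}\le C\nu n^{-1/2}.
\]
Now write $f(u)=f(0)+f'(0)u+O(\|f\|_{C^2}u^2)$.
\end{proof}

\end{document}
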